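\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Op}{{\rm Op}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}
\title{Second Order Spectra and Transmission Eigenvalues at High Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pieronek and Kleefeld conjectured that, as the refractive index $n$ of a simply connected scatterer tends to infinity, a Dirichlet eigenvalue of multiplicity $m$ is the limit of exactly $m$ conjugate pairs of non-real transmission eigenvalues. They proved this for the disc. We treat transmission eigenvalues as a second order spectrum and prove it, in every dimension, for all star-shaped domains and for generic smooth domains. For the latter we find the exact rate $n^{-1/2}$ and its coefficient. We also show that the conjecture fails for spherical shells.
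\end{abstract}

\section{Introduction}

In what follows $D\subset\R^d$, $d\ge2$, is a bounded domain and $n>1$ is a constant. Nothing is assumed about $\partial D$ unless $D$ is called smooth, which means $C^\infty$; the outward normal is then $\nu$. We write $A$ for the Dirichlet Laplacian $-\Delta$ in $L^2(D)$, and $\cL=H^2_0(D)\subset\Dom(A)$. We fix an eigenvalue $\lambda$ of $A$ with multiplicity $m$, eigenspace $\cE$ and spectral projection $E$. We also fix a disc $\mathbb{D}=\{|z-\lambda|<\delta\}$ whose closure contains neither zero nor another eigenvalue of $A$, and set $\Omega=\{z\in\mathbb{D}:\Im z>0\}$.

A number $z\ne0$ is a \emph{transmission eigenvalue} if there are $v,w\in L^2(D)$, not both zero, with
\begin{equation}\label{itp}
(\Delta+z)v=0,\qquad(\Delta+nz)w=0,\qquad w-v\in H^2_0(D).
\end{equation}
These eigenvalues are central to inverse scattering theory (see \cite{cch}). Infinitely many are real \cite{cgh}, and together they obey a Weyl law \cite{rob}. The problem is not self-adjoint, and non-real eigenvalues are known to occur for spherically stratified media \cite{lc}. Pieronek and Kleefeld \cite{pk} followed the non-real eigenvalues as $n$ varies and found the following picture.

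\begin{example}\label{disc}
Let $D$ be the unit disc. The non-real transmission eigenvalues lie on continuous trajectories $n\mapsto z(n)$, which converge to eigenvalues of $A$ as $n\to\infty$. Exactly $m$ conjugate pairs converge to $\lambda$. They touch the real axis for arbitrarily large $n$, but they are non-real for almost every $n$.
\end{example}

We say that \emph{the correspondence holds at $\lambda$} if there are continuous functions $z_1,\dots,z_m$ on a half-line, converging to $\lambda$ as $n\to\infty$, such that for almost every $n$ the transmission eigenvalues in $\Omega$, repeated according to algebraic multiplicity, are $z_1(n),\dots,z_m(n)$. On the basis of computations, it is conjectured in \cite{pk} that such a correspondence holds for simply connected scatterers in two and three dimensions. For general $C^{1,1}$ domains it is proved there that a finite limit of non-real eigenvalues must be an eigenvalue of $A$. That leaves open whether any trajectory converges to $\lambda$, how many do, and how fast.

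A similar picture is familiar from spectral approximation. The second order spectrum of a self-adjoint operator relative to a trial space, which goes back to \cite{da}, has $2m$ points near an eigenvalue of multiplicity $m$ \cite{bost}. Strauss \cite{str} extended the method to a normal operator $T$ by means of the form $\langle(T-z)u,(T-\overline z)u'\rangle$. He linearised this form, and counted its eigenvalues by deforming the trial space until it contains the exact eigenspace. We apply these ideas to the following variant.

\begin{definition}\label{def}
Let $\eps\ge0$ and let $\cK$ be a subspace of $\Dom(A)$ which is closed in the graph norm. Then $\Spec_2(n,\eps,\cK)$ is the set of $z\in\mathbb{C}$ for which some $u\in\cK\setminus\{0\}$, called an eigenvector, satisfies
\begin{equation}\label{pencil}
\big\langle(A+i\eps-z)u,\,(n^{-1}A+i\eps-\overline z)u'\big\rangle=0\quad\textrm{for all}\quad u'\in\cK.
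\end{equation}
\end{definition}

For $n=1$ this would be the definition of \cite{str} for the normal operator $A+i\eps$. For $\eps=0$ and $\cK=\cL$ it is the fourth order form of \eqref{itp} (see \cite{rs}). The new difficulty is that real transmission eigenvalues crowd around $\lambda$ as $n$ grows, so we cannot count inside a circle. We count in the half-disc $\Omega$ instead, and use $\eps>0$ to clear its diameter.

Section 2 introduces the length $\ell(y)$ for which the billiard ray leaving $y\in\partial D$ normally travels before it meets $\partial D$ normally or tangentially. For a generic smooth domain $\ell=\infty$ almost everywhere. Section 3 contains the linearisation. In Section 4 we show that \emph{every} bounded domain has $m$ continuous trajectories in the closed upper half-plane which converge to $\lambda$ and account for all transmission eigenvalues in $\Omega$ (Theorem \ref{count}). For smooth domains the rate is $\mathcal{O}(n^{-1/2})$. It then remains to decide whether these trajectories are non-real.

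The main results are in Section 5. The correspondence holds at every eigenvalue of every star-shaped domain, and so of every convex one (Theorem \ref{star}). It also holds at every eigenvalue of a smooth domain for which $\ell=\infty$ on a set of positive measure (Theorem \ref{rays}). If $\ell=\infty$ almost everywhere and $\lambda$ is simple with normalised eigenfunction $\phi$, then
\[
z_1(n)=\lambda+\frac{i}{\sqrt{n\lambda}}\int_{\partial D}|\partial_\nu\phi|^2\,dS+o(n^{-1/2}).
\]
In Section 6 we show that the correspondence fails for every spherical shell. Shells in $\R^3$ are simply connected, so the conjecture is false in full generality.

Two matters are not settled here. We do not know whether a simply connected \emph{planar} counterexample exists; it would be non-star-shaped, and either non-smooth or with $\ell<\infty$ almost everywhere. We also do not exclude trajectories which tend to infinity with $n$.

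\section{Geometric Preliminaries}

In this section $D$ is smooth. Start at $y\in\partial D$ in the direction $-\nu(y)$ and follow the billiard trajectory. Stop when it first meets $\partial D$ either tangentially or perpendicularly. Let $\ell(y)\in(0,\infty]$ be the sum of the lengths of the segments traversed, of which there may be infinitely many. Transversal reflections are stable under small changes of $y$, so $\ell$ is lower semicontinuous. For a ball $\ell$ is the diameter, and for a spherical shell it is the thickness.

Put $\Sigma=\partial D$, and let $\mathcal{F}$ be the set of embeddings $F:\Sigma\to\R^d$ isotopic to the inclusion, with the $C^\infty$ topology. Each $F(\Sigma)$ bounds a domain diffeomorphic to $D$. A property is \emph{generic} if it holds for a residual subset of $\mathcal{F}$. The next proof uses the method of Petkov and Stoyanov \cite{ps}.

\begin{lemma}\label{generic}
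For a generic smooth domain, $\ell=\infty$ almost everywhere.
\end{lemma}
\begin{proof}
Consider a trajectory which stops after finitely many segments. Let $F(y_0),\dots,F(y_p)$ be the distinct boundary points which it visits, with $F(y_0)$ the starting point. There are countably many possibilities for $p$, the order of the visits and the manner of stopping. Fix one of them, and consider the first visit to $F(y_a)$.

Suppose this visit is the start, a reflection, or a final perpendicular hit. Then the normal at $F(y_a)$ is parallel to a non-zero vector $N_a$ which is a smooth function of $F(y_0),\dots,F(y_p)$: it is the direction of one segment, or the difference of the directions of two. This gives the $d-1$ equations $dF(y_a)^TN_a=0$. The only other possibility, which occurs for at most one $a$, is a final tangential hit. Then the direction of the last segment lies in the range of $dF(y_a)$, which is one equation.

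For fixed values $F(y_a)$, these are independent conditions on the differentials $dF(y_a)$. They therefore define a submanifold of the space of $(p+1)$-fold $1$-jets, of codimension $(p+1)(d-1)$ or $p(d-1)+1$. By the multijet transversality theorem \cite[Theorem II.4.13]{gg}, for generic $F$ the solutions $(y_0,\dots,y_p)$ form a manifold of dimension $0$ or $d-2$. Hence the corresponding $y_0$ form a null set, and almost every trajectory never stops.

Finally, for generic $F$ no line has contact of infinite order with $F(\Sigma)$. Indeed, contact of order $k$ imposes $k-1$ conditions on a tangent line, and tangent lines depend on only $2d-3$ parameters. In the absence of such contact, reflections cannot accumulate in finite length (see \cite{ms} and \cite[Section 24.3]{ho}). So a trajectory which never stops has infinite length.
\end{proof}

\section{Linearisation}

We give $\Dom(A)$ the inner product $\langle Au,Au'\rangle$. It is then compactly embedded in $H^1_0(D)$ and in $L^2(D)$, and $\cL$ is a closed subspace. With
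\[
\alpha=z-i\eps\quad\textrm{and}\quad\mu=n(z+i\eps),
\]
equation \eqref{pencil} reads $\langle(A-\alpha)u,(A-\overline\mu)u'\rangle=0$. For $\alpha\ne\mu$ we set
\begin{equation}\label{vw}
w=\frac{(A-\alpha)u}{\mu-\alpha},\qquad v=\frac{(A-\mu)u}{\mu-\alpha}=w-u.
\end{equation}
If $\cK=\cL$, then \eqref{pencil} says that $(\Delta+\mu)w=0$, and then $(\Delta+\alpha)v=0$. Conversely, if $v,w\in L^2(D)$ solve these two equations and $u=w-v\in\cL$, then \eqref{vw} and \eqref{pencil} hold. In particular $\Spec_2(n,0,\cL)$ is the set of transmission eigenvalues.

The form in \eqref{pencil} is represented on $\cK$ by $B_0-zB_1+z^2B_2$, where $B_0$, $B_1$ and $B_2$ represent
\[
\langle(A+i\eps)u,(n^{-1}A+i\eps)u'\rangle,\qquad(1+n^{-1})\langle Au,u'\rangle\qquad\textrm{and}\qquad\langle u,u'\rangle.
\]
Here $\Re B_0\ge n^{-1}$, while $B_1$ and $B_2$ are compact. Hence the block operator matrix
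\[
S=\begin{pmatrix}B_0^{-1}B_1&-B_0^{-1}B_2\\ I&0\end{pmatrix}:\cK\oplus\cK\to\cK\oplus\cK
\]
has compact square. Moreover, $z\in\Spec_2(n,\eps,\cK)$ if and only if $z\neq0$ and $z^{-1}\in\sigma(S)$. Thus $\Spec_2(n,\eps,\cK)$ has no finite accumulation point. The \emph{multiplicity} of $z$ is the dimension of the spectral subspace of $S$ at $z^{-1}$. This is the usual algebraic multiplicity for a quadratic pencil, and all our counts include it.

\begin{lemma}\label{cont}
Let $\cK=J\cL$, where $J$ is an isomorphism of $\Dom(A)$. Let $U$ be a bounded open set whose boundary does not meet $\Spec_2(n,\eps,\cK)$. After a small change of $(n,\eps,J)$ this remains true, and the number of points in $U$ is the same. If the parameters and the eigenvalues converge along a sequence, then suitably normalised eigenvectors converge in $\Dom(A)$, along a subsequence, to an eigenvector.
\end{lemma}
\begin{proof}
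Pulling the forms back by $J$ replaces $S$ with a similar operator on $\cL\oplus\cL$, which is norm continuous in $(n,\eps,J)$. The first assertion is then the stability of spectral projections \cite[Section IV.3.4]{ka}. The second follows from $u=B_0^{-1}(zB_1-z^2B_2)u$ and compactness.
\end{proof}

We say that an eigenvector $u$ is of \emph{non-positive type} if
\[
n\|(A-\alpha)u\|^2\le\|(A-\mu)u\|^2,
\]
that is, if $n\|w\|^2\le\|v\|^2$. This is the sign characteristic of Krein's theory (see \cite{glr}). For transmission eigenvalues, signs were studied in \cite{lv}, and the quantity $n\|w\|^2-\|v\|^2$ is used in \cite{pk}.

\begin{lemma}\label{type}
Let $z\in\Spec_2(n,\eps,\cK)$ have an eigenvector $u$ with $\|u\|=1$.
\begin{enumerate}
\item[(a)] If $\eps>0$, then $z\notin\R$. If $\Im z>0$, then $u$ is of non-positive type.
\item[(b)] The vector $u$ is of non-positive type if and only if $(n-1)\|Au\|^2\le|\mu|^2-n|\alpha|^2$. For $\eps=0$ this means $\|Au\|^2\le n|z|^2$, and it implies $\|\nabla u\|^2<2|z|$.
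\end{enumerate}
\end{lemma}
\begin{proof}
For real $x$ we have
\[
\Im\big[(x-\alpha)(x-\mu)\overline{(\mu-\alpha)}\big]=|x-\mu|^2\,\Im\alpha-|x-\alpha|^2\,\Im\mu.
\]
Integrate against the spectral measure of $u$, and use \eqref{pencil} with $u'=u$. This gives
\[
(\Im z-\eps)\|(A-\mu)u\|^2=n(\Im z+\eps)\|(A-\alpha)u\|^2.
\]
If $\eps>0$ and $z\in\R$, it follows that $(A-\mu)u=0$ with $\mu\notin\R$, which is impossible. The rest of (a) is immediate. For (b), expand the two norms and use $\Re\mu=n\Re\alpha$. The last claim follows from
\begin{equation}\label{scalar}
(\alpha+\mu)\|\nabla u\|^2=\|Au\|^2+\alpha\mu,
\end{equation}
which is again \eqref{pencil} with $u'=u$.
\end{proof}

\section{The Limit Set and Convergence Rates}

\subsection{The Limit Set}

Let $\phi_1,\dots,\phi_m$ be an orthonormal basis of $\cE$. The subspace $E(C_c^\infty(D))$ is dense in $\cE$, hence equal to it. So we may choose $\chi_j\in C_c^\infty(D)$ with $E\chi_j=\phi_j$. For $t\in[0,1]$ put
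\[
Nu=\sum_{j=1}^m\langle u,\phi_j\rangle(\chi_j-\phi_j),\qquad J_t=I-tN,\qquad\cL(t)=J_t\cL.
\]
Since $N^2=0$, each $J_t$ is an isomorphism both of $\Dom(A)$ and of $H^1_0(D)$. In particular $\cL(t)$ is dense in $H^1_0(D)$. Also $J_1\chi_j=\phi_j$, and $J_1$ is the identity on $\cL'=\cL\cap\cE^\perp$. Therefore
\[
\cL(0)=\cL\quad\textrm{and}\quad\cL(1)=\cE\oplus\cL'.
\]
This is our version of the deformation in \cite{bost,str}. For $\eps=t=0$ and $C^{1,1}$ domains, the next lemma is essentially the result of \cite{pk} mentioned in the introduction.

\begin{lemma}\label{limit}
Let $n_k\to\infty$, $\eps_k\to0$ and $t_k\in[0,1]$. Suppose that $z_k\in\Spec_2(n_k,\eps_k,\cL(t_k))$ has an eigenvector $u_k$ of non-positive type with $\|u_k\|=1$, and that $z_k\to z\ne0$. Then a subsequence of $(u_k)$ converges in $L^2(D)$ to a vector $u\in\Dom(A)$ with $Au=zu$.
\end{lemma}
\begin{proof}
By Lemma \ref{type}(b) we have $\|Au_k\|=\mathcal{O}(n_k^{1/2})$, and then \eqref{scalar} shows that $\|\nabla u_k\|$ is bounded. We may assume that $t_k\to t$, and that $u_k\to u$ weakly in $H^1_0(D)$ and strongly in $L^2(D)$. For $\varphi\in\cL$, equation \eqref{pencil} gives
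\[
\langle(A-\alpha_k)u_k,J_{t_k}\varphi\rangle=\mu_k^{-1}\langle(A-\alpha_k)u_k,AJ_{t_k}\varphi\rangle=\mathcal{O}(n_k^{-1/2}).
\]
Hence $\langle\nabla u,\nabla u'\rangle=z\langle u,u'\rangle$ for all $u'\in\cL(t)$, and by density for all $u'\in H^1_0(D)$.
\end{proof}

Arguing by contradiction from Lemma \ref{limit}, we find $n_0>1$ and $\eps_0\in(0,\delta/2)$ with the following property. Let $n\ge n_0$, $0\le\eps\le\eps_0$ and $t\in[0,1]$, and let $z\in\Spec_2(n,\eps,\cL(t))\cap\overline{\mathbb{D}}$ have an eigenvector $u$ of non-positive type. Then
\begin{equation}\label{local}
|z-\lambda|<\delta/2\quad\textrm{and}\quad\|Eu\|\ge\|u\|/2.
\end{equation}

\begin{lemma}\label{homotopy}
If $n\ge n_0$ and $0<\eps\le\eps_0$, then $\Spec_2(n,\eps,\cL)$ has exactly $m$ points in $\Omega$ and none on $\partial\Omega$.
\end{lemma}
\begin{proof}
By Lemma \ref{type}(a) and \eqref{local}, the set $\Spec_2(n,\eps,\cL(t))$ avoids $\partial\Omega$ for every $t$. By Lemma \ref{cont}, the number of its points in $\Omega$ does not depend on $t$.

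For $t=1$ the pencil is the direct sum of its restrictions to $\cE$ and $\cL'$, because $\cE$ reduces $A$. By Lemma \ref{type}(a) and \eqref{local}, the restriction to $\cL'$ has no eigenvalue in $\Omega$. The restriction to $\cE$ is multiplication by
\[
(\lambda+i\eps-z)(n^{-1}\lambda-i\eps-z).
\]
Its only zero in $\Omega$ is the simple zero $\lambda+i\eps$, so it contributes $m$ points.
\end{proof}

\begin{theorem}\label{count}
Let $D$ be any bounded domain. There are continuous functions $z_1,\dots,z_m:[n_0,\infty)\to\overline\Omega$ with the following properties.
\begin{enumerate}
\item[(a)] The list $z_1(n),\dots,z_m(n)$ is the limit, as $\eps\downarrow0$, of the $m$ points of $\Spec_2(n,\eps,\cL)\cap\Omega$.
\item[(b)] Each $z_j(n)$ is a transmission eigenvalue with an eigenvector of non-positive type, and $z_j(n)\to\lambda$ as $n\to\infty$.
\item[(c)] The transmission eigenvalues in $\Omega$, repeated according to multiplicity, are the non-real members of the list.
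\end{enumerate}
\end{theorem}
\begin{proof}
Fix $n\ge n_0$, and let $y_1,\dots,y_p$ be the distinct transmission eigenvalues in $\overline\Omega$. By \eqref{local} the non-real ones lie in $\Omega$. Choose disjoint open discs $U_i$ about the $y_i$, as small as we please, whose closures contain no other transmission eigenvalue. Take $U_i\subset\Omega$ when $y_i\notin\R$.

By Lemma \ref{cont} there is a $\tau>0$ with the following property. If $n'\geq n_0$, $|n'-n|<\tau$ and $0\le\eps<\tau$, then $\Spec_2(n',\eps,\cL)$ avoids each $\partial U_i$, and its part in $\overline\Omega$ lies in $\bigcup U_i$. For $\eps>0$ it also avoids $\partial\Omega$. The set of these $(n',\eps)$ with $\eps>0$ is connected, so the number $\kappa_i$ of points in $U_i\cap\Omega$ is constant on it. By Lemma \ref{homotopy}, $\sum\kappa_i=m$. If $y_i\notin\R$, then $\kappa_i$ is the multiplicity of $y_i$.

Let $Z(n)$ be the unordered $m$-tuple in which $y_i$ appears $\kappa_i$ times. Shrinking the discs does not change the $\kappa_i$, so $Z(n)$ is the limit in (a). Letting $\eps\downarrow0$ at $n'$ shows that $Z(n')$ has $\kappa_i$ points in $U_i$. Thus $Z$ is continuous, and it has a continuous enumeration by \cite[Theorem II.5.2]{ka}. This proves (a) and (c). The eigenvectors in (b) are obtained by letting $\eps\downarrow0$ and using Lemmas \ref{cont} and \ref{type}(a). The convergence to $\lambda$ then follows from Lemma \ref{limit}.
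\end{proof}

So the correspondence holds at $\lambda$ precisely when the $z_j(n)$ are non-real for almost every large $n$. The other direction of the correspondence is as follows.

\begin{corollary}
Let $z(n)$ be a continuous trajectory of transmission eigenvalues on a half-line, non-real for almost every $n$. Then either $|z(n)|\to\infty$, or $z(n)$ converges to an eigenvalue of $A$.
\end{corollary}
\begin{proof}
By Lemma \ref{type}(a), complex conjugation and Lemma \ref{cont}, every $z(n)$ has an eigenvector of non-positive type. Lemma \ref{type}(b) gives $2|z(n)|>\min\sigma(A)$. By Lemma \ref{limit}, any finite accumulation point is therefore an eigenvalue of $A$, which we may take to be $\lambda$. By \eqref{local} the trajectory eventually stays in $\mathbb{D}$, so it has no other accumulation point.
\end{proof}

\subsection{Convergence Rates}

\begin{theorem}\label{rate}
Let $D$ be smooth and $z=z_j(n)$. Let $u$ be an eigenvector of non-positive type with $\|u\|=1$, let $v,w$ be given by \eqref{vw}, and put $f=v|_{\partial D}=w|_{\partial D}$. Then, as $n\to\infty$,
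\[
|z-\lambda|+\|v-Ev\|+\|w\|+\|f\|_{L^2(\partial D)}=\mathcal{O}(n^{-1/2})\quad\textrm{and}\quad\|w\|_{H^2}=\mathcal{O}(n^{1/2}).
\]
\end{theorem}
\begin{proof}
Constants $C$ are independent of $n$. By Lemma \ref{type}(b), $\|Au\|\le Cn^{1/2}$ and $\|\nabla u\|\le C$. Hence $\|w\|\le Cn^{-1/2}$, and $\|Ev\|\ge1/4$ for large $n$ by \eqref{local}. Since $\Delta^2u=-(n+1)z\Delta u-nz^2u$, regularity for the clamped bi-Laplacian gives $\|u\|_{H^4}\le Cn^{3/2}$. Thus $\|w\|_{H^2}\le Cn^{1/2}$. By interpolation $\|w\|_{H^1}\le C$, and so $\|v\|_{H^1}\le C$.

For $\varphi\in\Dom(A)$, Green's formula gives
\begin{equation}\label{green}
\langle v,(A-\overline z)\varphi\rangle=-\int_{\partial D}f\,\overline{\partial_\nu\varphi}\,dS.
\end{equation}
Taking $\varphi=Ev$, and then the solution $\varphi\perp\cE$ of $(A-\overline z)\varphi=v-Ev$, we obtain
\begin{equation}\label{byf}
|z-\lambda|+\|v-Ev\|\le C\|f\|_{L^2(\partial D)}.
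\end{equation}

Let $X$ be a smooth real vector field with $X=\nu$ on $\partial D$. If $p\in H^2(D)$ and $(\Delta+\kappa)p=0$, then Rellich's identity states that
\begin{align*}
\int_{\partial D}\big(2|\partial_\nu p|^2-|\nabla p|^2+|p|^2\Re\kappa\big)dS=\int_D\Big(&2\Re\sum_{a,b}\partial_aX_b\,\partial_ap\,\partial_b\overline p-{\rm div}X\,\big(|\nabla p|^2-|p|^2\Re\kappa\big)\\
&+2\,\Im\kappa\;\Im(p\,X\cdot\nabla\overline p)\Big)dx.
\end{align*}
Apply this to $w$ and to $v$, and subtract. As $v$ and $w$ have the same values and gradients on $\partial D$, we get
\[
(n-1)(\Re z)\|f\|^2_{L^2(\partial D)}\le C\big(1+n^{1/2}|\Im z|\big)\le C\big(1+n^{1/2}\|f\|_{L^2(\partial D)}\big),
\]
where the last step uses \eqref{byf}. Hence $\|f\|_{L^2(\partial D)}\le Cn^{-1/2}$, and \eqref{byf} completes the proof.
\end{proof}

\section{Non-real Trajectories}

\subsection{Star-shaped Domains}

Here we use monotonicity under dilation, as in Smale's proof of the Morse index theorem \cite{sm}.

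\begin{theorem}\label{star}
Let $D$ be any bounded star-shaped domain. Then $z_1(n),\dots,z_m(n)$ are non-real for all $n\ge n_0$ outside a set with no finite accumulation point. In particular, the correspondence holds at every eigenvalue of $A$.
\end{theorem}
\begin{proof}
We may suppose that $D$ is star-shaped about the origin. The forms $b_s[u]=\|Au\|^2-s\|\nabla u\|^2$ on $\cL$ define a self-adjoint holomorphic family of type (B) in $L^2(D)$, with compact resolvent. It has eigenvalues $\gamma_i(s)$ and a complete orthonormal set of eigenvectors $u_i(s)$ which are analytic in $s\in\R$ (see \cite[Sections VII.3.5 and VII.4.8]{ka}). Differentiating $b_s[u_i,u_k]=\gamma_i\delta_{ik}$ gives
\begin{equation}\label{hf}
\langle\nabla u_i,\nabla u_k\rangle=-\gamma_i'\,\delta_{ik}\quad\textrm{whenever}\quad\gamma_i(s)=\gamma_k(s).
\end{equation}

For $s>0$, the eigenvalues of $s^{-2}b_s$ are those of the form $b_1$ on $H^2_0(\sqrt sD)$. These spaces increase with $s$. By the min-max principle the eigenvalues of $s^{-2}b_s$, taken in increasing order, are non-increasing in $s$. On a right neighbourhood of any point, each analytic branch coincides with one of the ordered eigenvalues. Hence $g_i(s)=-\gamma_i(s)/s^2$ satisfies $g_i'\ge0$.

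Now suppose that $z=z_j(n)$ is real, and put $s=(n+1)z$. Its eigenvectors are the non-zero sums $u=\sum c_iu_i(s)$ over those $i$ for which $\gamma_i(s)=-nz^2$, that is, $g_i(s)=n/(n+1)^2$. For such $u$, \eqref{hf} gives
\[
\|Au\|^2-nz^2\|u\|^2=s\|\nabla u\|^2-2nz^2\|u\|^2=\sum(2\gamma_i-s\gamma_i')|c_i|^2=s^3\sum g_i'(s)|c_i|^2.
\]
By Theorem \ref{count}(b) and Lemma \ref{type}(b), the left-hand side is non-positive for some eigenvector. So $g_i'(s)=0$ for one of these $i$, and $n/(n+1)^2$ is a critical value of $g_i$.

If $n$ is confined to a compact interval, then $s$ is confined to a compact interval $[s_1,s_2]\subset(0,\infty)$. Each $\gamma_i$ decreases, so only the finitely many $i$ with $\gamma_i(s_2)<0$ can occur. Each $g_i$ is analytic, so it has finitely many critical values on $[s_1,s_2]$. Since $n/(n+1)^2$ is injective for $n>1$, only finitely many $n$ in the interval are exceptional.
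\end{proof}

\subsection{Smooth Domains}

We recall the description of semiclassical measures at transversal boundary points (see \cite{gl,mi}). Let $h\to0$ along a sequence, and let $W=W_h$ satisfy
\[
\|W\|+h^2\|W\|_{H^2}\le C,\qquad(h^2\Delta+1+h\rho_h)W=0,\qquad\rho_h\to\rho\in\mathbb{C}.
\]
Put $\gamma=\Im\rho$, $\mathcal{H}=\{(y,\eta)\in T^*\partial D:|\eta|<1\}$ and $a=(1-|\eta|^2)^{1/2}$. Along a subsequence, $W$ has a semiclassical measure $\mathfrak{m}$ on $D\times S^{d-1}$ of mass at most $\limsup\|W\|^2$. There are also measures $F^\pm$ on $\mathcal{H}$ such that, for real $\chi\in C_c^\infty(\mathcal{H})$,
\[
\int\chi^2\,dF^\pm=\lim\tfrac14\big\|\Op_h(\chi a^{1/2})W\pm i\,\Op_h(\chi a^{-1/2})h\partial_\nu W\big\|^2_{L^2(\partial D)}.
\]
A point $(y,\eta)\in\mathcal{H}$ determines a segment leaving $y$ in the direction $\eta-a\nu$, and a segment arriving at $y$ in the direction $\eta+a\nu$. Each is open and extends to its next contact with $\partial D$. If $\tau$ is the distance from $y$ along the segment, then
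\begin{equation}\label{flux}
d\mathfrak{m}=e^{-\gamma\tau}dF^+d\tau\ \textrm{ on the leaving segments},\qquad d\mathfrak{m}=e^{\gamma\tau}dF^-d\tau\ \textrm{ on the arriving segments}.
\end{equation}
No boundary condition is needed for this. Over $\mathcal{H}$ the equation factorises into two first order equations in the normal variable, and \eqref{flux} is the transport law for their solutions. The term $h\rho_hW$ contributes only the exponential factors.

\begin{theorem}\label{rays}
Let $D$ be smooth.
\begin{enumerate}
\item[(a)] Suppose that
\begin{equation}\label{crit}
\int_{\partial D}\ell\,|\partial_\nu\phi|^2\,dS>4\lambda\quad\textrm{for all }\phi\in\cE\textrm{ with }\|\phi\|=1.
\end{equation}
Then $\liminf_{n\to\infty}n^{1/2}\,\Im z_j(n)>0$ for each $j$, so the correspondence holds at $\lambda$. If $\ell=\infty$ on a set of positive measure, then \eqref{crit} holds at every eigenvalue of $A$.
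\item[(b)] If $\ell=\infty$ almost everywhere, then for each $j$
\[
z_j(n)=\lambda+\frac{i\beta_j}{\sqrt{n\lambda}}+o(n^{-1/2}),
\]
where $\beta_j>0$ is one of the eigenvalues of the form $\int_{\partial D}|\partial_\nu\phi|^2dS$ on $\cE$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $h=(n\lambda)^{-1/2}$ and $z=z_j(n)$. With $v,w,f$ as in Theorem \ref{rate}, set $W=w/h$. By that theorem, any sequence $n\to\infty$ has a subsequence along which
\[
(z-\lambda)/h\to\zeta,\qquad v\to\phi\in\cE,\qquad W|_{\partial D}\rightharpoonup f_0\ \textrm{ in }L^2(\partial D),
\]
where $\|\phi\|=1$. The description above applies with $\rho=\zeta/\lambda$, so $\gamma\ge0$. Since $n\|w\|^2\le\|v\|^2$, the mass of $\mathfrak{m}$ is at most $\lambda$. Write $\psi=\partial_\nu\phi$. From \eqref{green} we get
\begin{equation}\label{zeta}
\zeta\langle\phi,\phi'\rangle=\int_{\partial D}f_0\,\overline{\partial_\nu\phi'}\,dS\quad\textrm{for all}\quad\phi'\in\cE.
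\end{equation}

We first find the boundary condition satisfied by $W$. The function $v_0=v-Ev$ has trace $f$, and $\Delta v_0=-zv_0+(\lambda-z)Ev$ is $\mathcal{O}(h)$ in $L^2(D)$. So $v_0$ differs from the harmonic extension of $f$ by $\mathcal{O}(h)$ in $H^2(D)$. The harmonic Dirichlet-to-Neumann map differs from $(-\Delta_{\partial D})^{1/2}$ by an operator bounded on $L^2(\partial D)$. As $h\partial_\nu W=\partial_\nu v$ and $f=hW|_{\partial D}$, we obtain
\[
h\partial_\nu W=\psi+(-h^2\Delta_{\partial D})^{1/2}W|_{\partial D}+o(1)\quad\textrm{in }L^2(\partial D).
\]

Let $\omega$ be a semiclassical measure of the weakly null sequence $W|_{\partial D}-f_0$. The operator $(-h^2\Delta_{\partial D})^{1/2}$ acts on this measure through the symbol $|\eta|$; to see this, approximate the square root uniformly on bounded intervals by smooth functions. The cross terms between the fixed functions $f_0,\psi$ and the weakly null sequence vanish in the limit. Since $\big|a\pm i|\eta|\big|=1$, it follows that
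\begin{equation}\label{Fpm}
F^\pm=\tfrac14|f_0\pm i\psi|^2\,dS\otimes\delta_{\eta=0}+\frac{\omega}{4a}.
\end{equation}
In particular $F^+=F^-$ on $\{\eta\ne0\}$.

Next we trace the measure backwards. For each $y\in\partial D$, reverse the trajectory which defines $\ell(y)$, so that it arrives perpendicularly at $y$. All its reflections are transversal and have $\eta\ne0$. We may therefore apply \eqref{flux} and the equality $F^+=F^-$ to one segment after another. We find that $d\mathfrak{m}=e^{\gamma\tau}dF^-(y,0)\,d\tau$ on these trajectories, where $\tau\in(0,\ell(y))$ is now the total length still to be travelled to $y$. Distinct pairs $(y,\tau)$ give distinct points of phase space, because $y$ is the first perpendicular hit in the future of the point. As $\gamma\ge0$, \eqref{Fpm} yields
\begin{equation}\label{back}
\tfrac14\int_{\partial D}\ell\,|f_0-i\psi|^2\,dS\le\lambda.
\end{equation}
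If $\gamma=0$, the same argument applied forwards gives
\begin{equation}\label{forw}
\tfrac14\int_{\partial D}\ell\,|f_0+i\psi|^2\,dS\le\lambda.
\end{equation}

Suppose that the lower limit in (a) is zero. Then we can choose the sequence so that $\gamma=0$. Adding \eqref{back} and \eqref{forw} gives $\int\ell\,|\psi|^2dS\le4\lambda$, which contradicts \eqref{crit}. For the last claim in (a), recall that a non-zero harmonic function which vanishes on an open smooth piece of the boundary has non-zero normal derivative almost everywhere on that piece \cite{ae}. Applying this to $e^{\sqrt\lambda x_{d+1}}\phi(x)$ on $D\times\R$ shows that $\partial_\nu\phi\ne0$ almost everywhere. So the integral in \eqref{crit} is infinite.

If $\ell=\infty$ almost everywhere, then \eqref{back} forces $f_0=i\psi$. By \eqref{zeta}, $-i\zeta$ is then an eigenvalue of the positive definite form in (b). Thus the bounded continuous function $(z_j(n)-\lambda)/h$ has only finitely many accumulation points as $n\to\infty$, and so it converges.
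\end{proof}

Combining Theorem \ref{rays} with Lemma \ref{generic}, we obtain the following.

\begin{corollary}
For a generic smooth domain of any topological type, the correspondence holds at every eigenvalue of $A$. The $z_j(n)$ are non-real for all large $n$, and the rate $|z_j(n)-\lambda|=\mathcal{O}(n^{-1/2})$ of Theorem \ref{rate} is attained.
\end{corollary}

The constant in \eqref{crit} is sharp for the conclusion of Theorem \ref{rays}(a). For the unit disc $\ell=2$ and $\int|\partial_\nu\phi|^2dS=2\lambda$, so there is equality in \eqref{crit}, and by Example \ref{disc} the trajectories touch the real axis for arbitrarily large $n$.

\section{Spherical Shells}

\begin{theorem}\label{shell}
Let $D=\{r_1<|x|<r_2\}\subset\R^d$ with $r_1>0$, and let $\lambda$ be the second eigenvalue of $A$. Put $L=r_2-r_1$. There is a non-empty open interval $I$ such that $\mathbb{D}$ contains no non-real transmission eigenvalue whenever $n$ is large and $L\sqrt{n\lambda}\in I+2\pi\mathbb{Z}$. In particular, the correspondence fails at $\lambda$.
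\end{theorem}
\begin{proof}
With $r=|x|$, the function $r^{-(d-1)/2}p(r)\,x_k/r$ is annihilated by $\Delta+\kappa$ if and only if
\begin{equation}\label{ode}
-p''+cr^{-2}p=\kappa p,\qquad c=(d^2-1)/4>0.
\end{equation}
The lowest Dirichlet eigenvalue of \eqref{ode} is $\lambda$, and $m=d$. Indeed, spherical harmonics of higher degree give larger eigenvalues, and the first radial eigenvalue is smaller. Any other radial eigenfunction has two critical radii in $(r_1,r_2)$. Its derivatives $\partial_k$ have the form above and vanish at those radii, so its eigenvalue is larger.

Let $P_\kappa$ and $Q_\kappa$ solve \eqref{ode} with Cauchy data $(1,0)$ and $(0,1)$ at $r_1$. Put $Q=Q_\lambda$, $\varrho=-Q'(r_2)>0$ and $M=\int_{r_1}^{r_2}Q^2dr$. The function $e=Q'^2+(\lambda-cr^{-2})Q^2$ satisfies
\[
e'=2cr^{-3}Q^2\quad\textrm{and}\quad(re-QQ')'=2\lambda Q^2.
\]
Integrating, we get $\varrho>1$ and $r_2\varrho^2-r_1=2\lambda M$. Hence
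\begin{equation}\label{g}
g:=\frac{L\varrho^2}{2\lambda M}=\frac{r_2\varrho^2-r_1\varrho^2}{r_2\varrho^2-r_1}\in(0,1).
\end{equation}

Equation \eqref{ode} has non-zero solutions for $\kappa=\alpha$ and $\kappa=\mu$ with the same Cauchy data at both ends if and only if the difference of the two transfer matrices is singular. Both matrices have determinant one, so this condition is
\begin{equation}\label{det}
2-Q_\alpha'P_\mu+Q_\alpha P_\mu'+P_\alpha'Q_\mu-P_\alpha Q_\mu'=0\quad\textrm{at }r=r_2.
\end{equation}
By \eqref{vw}, a root of \eqref{det} is a point of $\Spec_2(n,\eps,\cL)$ with at least $d$ independent eigenvectors, one for each $x_k$.

Put $h=(n\lambda)^{-1/2}$, $z=\lambda+h\zeta$, $\eps=h\tau$ and $\theta=L/h+L(\zeta+i\tau)/(2\lambda)$. We have $\sqrt\mu\,L=\theta+\mathcal{O}(h)$. The standard asymptotics for \eqref{ode} at $r=r_2$, uniformly for bounded complex $\zeta$ and $\tau$, are
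\[
P_\mu=\cos\theta+\mathcal{O}(h),\quad Q_\mu'=\cos\theta+\mathcal{O}(h),\quad Q_\mu=\mathcal{O}(h),\quad P_\mu'=-h^{-1}\sin\theta+\mathcal{O}(1).
\]
At $\kappa=\lambda$ and $r=r_2$ we have $Q'\partial_\kappa Q_\kappa=M$ and $P_\lambda Q'=1$. Therefore
\[
Q_\alpha=-h(\zeta-i\tau)M/\varrho+\mathcal{O}(h^2),\quad Q_\alpha'=-\varrho+\mathcal{O}(h),\quad P_\alpha=-\varrho^{-1}+\mathcal{O}(h),\quad P_\alpha'=\mathcal{O}(1).
\]
Away from the zeros of $\sin\theta$, equation \eqref{det} thus becomes
\begin{equation}\label{G}
\zeta-i\tau=G(\theta)+\mathcal{O}(h),\qquad G(\theta)=-\frac{(\varrho^2+1)\cos\theta+2\varrho}{M\sin\theta}.
\end{equation}
The error is analytic in $(\zeta,\tau)$, so its derivatives are also $\mathcal{O}(h)$. It is real when $\tau=0$ and $\zeta\in\R$.

Choose $\theta_0\in(0,\pi)$ with $\cos\theta_0=-1/\varrho$. Then $G'(\theta_0)=\varrho^2/M$, so $LG'(\theta_0)/(2\lambda)=g$. Put $\zeta_0=G(\theta_0)$, and let $I$ be a short interval about $\theta_0-L\zeta_0/(2\lambda)$. Suppose that $L/h\in I+2\pi\mathbb{Z}$ and that $h$ is small. Since $g\ne1$, equation \eqref{G} has a unique root $\zeta(\tau)$ near $\zeta_0$ for small $\tau$. By uniqueness $\zeta(0)$ is real. Moreover, $\zeta'(0)$ is as close as we please to $i(1+g)/(1-g)$, which has positive imaginary part by \eqref{g}.

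For small $\eps>0$ this root is therefore a point of $\Spec_2(n,\eps,\cL)\cap\Omega$ of multiplicity at least $d=m$, and it tends to a real number as $\eps\downarrow0$. By Theorem \ref{count}(a), all the $z_j(n)$ are real. The result follows from Theorem \ref{count}(c) and complex conjugation.
\end{proof}

For $d=3$ the shell is simply connected. If rough boundaries are allowed, the conjecture fails even for a domain which is homeomorphic to a ball and has connected complement.

\begin{example}
Let $d=3$, and let $D'$ be the shell $D$ with the positive $x_3$-axis removed. Let $R$ be the distance to the $x_3$-axis. There are logarithmic cut-off functions $0\le\chi_k\le1$, vanishing near this axis, such that $\chi_k\to1$ off the axis and $\|\nabla\chi_k\|+\|R\,\nabla^2\chi_k\|\to0$. Hence $H^1_0(D')=H^1_0(D)$, and $A$ is unchanged.

The eigenvectors $u$ constructed above from $x_1$ and $x_2$ are smooth and satisfy $|u|\le CR$. So $\chi_ku\to u$ in $H^2$, and $u\in H^2_0(D')$. They are therefore eigenvectors for $D'$ as well. By Theorem \ref{count}(a), at least two of the three $z_j(n)$ for $D'$ are real whenever $n$ is large and $L\sqrt{n\lambda}\in I+2\pi\mathbb{Z}$.
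\end{example}

\end{document}
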